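# Nonlinear stability of kinetic chemotactic clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional run-and-tumble equation with a sign response to a self-generated chemoattractant. Calvez, Favre and Hoffmann proved local nonlinear stability of its stationary cluster for two velocities and no chemical degradation. We prove local nonlinear stability for every bounded symmetric velocity distribution without an atom at zero, when the degradation is zero or small. For two velocities we prove it for every degradation rate, with the optimal decay exponent. In both cases the single-peak property of the signal is proved rather than assumed. For two velocities without degradation we prove global convergence and identify the limiting centre.

## 1. Introduction and results

Let $\mu$ be an even probability measure on $[-1,1]$ with $\mu(\{0\})=0$, and write $\langle g\rangle=\int g\,d\mu(v)$. Fix $\chi\in(0,1)$ and $\alpha=a^2$ with $a\ge0$. The model is

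$$\partial_tf=L_sf:=-v\partial_xf+\langle K_sf\rangle-K_sf,\qquad K_s=1+\chi\, s(t,x)\operatorname{sgn}v,\tag{1}$$

$$s=-\operatorname{sgn}\partial_xS,\qquad -\partial_x^2S+\alpha S=\rho:=\langle f\rangle .\tag{2}$$

It is the model of [CFH], with the mass and the mean tumbling rate scaled to $1$. The field $E=\partial_xS$ is

$$E(t,x)=\int\phi(y-x)\rho(t,y)\,dy,\qquad \phi(y)=\tfrac12\operatorname{sgn}(y)e^{-a|y|}.$$

With $j=\langle vf\rangle$, it satisfies

$$\partial_xE=-\rho+\tfrac a2e^{-a|\cdot|}*\rho,\qquad \partial_tE=j-\tfrac a2e^{-a|\cdot|}*j.\tag{3}$$

Initial data $f_0$ are probability densities for $dx\,d\mu$. A *solution* is a mild solution $f\in C([0,\infty);L^1)$ of (1)–(2). On $\{E=0\}$ we allow any measurable choice of $s\in[-1,1]$.

The *two-velocity model* is the case $\mu=\frac12(\delta_{-1}+\delta_1)$. It has the steady state $f_\infty=\frac\chi2e^{-\chi|x|}$.

We write $f_\infty^c(x,v)=f_\infty(x-c,v)$, and

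$$\|g\|_{1,\beta}=\|e^{\beta|x|}g\|_{L^1},\qquad |g|_p=\|e^{\chi|x|/2}g\|_{L^p},$$

$$|g|_*=|g|_2+|g|_\infty,\qquad |g|_{H^1}=|g|_2+|\partial_xg|_2 .$$

The last norm is equivalent to the weighted $H^1$ norm of [CFH].

### Previous results

To our knowledge, the best stability results for (1)–(2) are those of Calvez, Favre and Hoffmann [CFH]. They concern the two-velocity model and assume hypothesis (H1): $S(t,\cdot)$ has a single critical point at all times.

* For $\alpha=0$ they prove exponential nonlinear stability in $H^1$, provided $f_0/f_\infty-1$ is small in $W^{1,\infty}$ and $\iint vf_0=0$. The limiting centre is not identified.
* For $\alpha>0$ they prove stability of the linearized equation.

They list non-explicit steady states as an open problem, and note that arbitrarily small velocities break their method.

Calvez [C] constructed stationary clusters when $\mu$ has an $L^p$ density, $p>1$. Calvez and Hoffmann [CH] proved nonlinear stability for the parabolic limit. Exponential relaxation for a prescribed signal is proved in [CRS, MW, EY], and other, weakly nonlinear couplings are treated in [EY, Mo]. For the two-velocity equation with prescribed $s=\operatorname{sgn}x$, Fontbona, Guérin and Malrieu [FGM] obtained the rate

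$$\gamma_*=\tfrac12\big(1-\sqrt{1-\chi^2}\big).$$

### New results

**Theorem A (arbitrary velocities).** *For every $\mu$ as above and every $\chi\in(0,1)$ there are $\beta,\gamma,\alpha_0>0$ and a probability density $f_\infty$ with the following properties for each $\alpha\in[0,\alpha_0]$. The density $f_\infty$ is a steady state, and there are $\varepsilon,C>0$ such that, if*

$$\|f_0-f_\infty\|_\infty+\|f_0-f_\infty\|_{1,\beta}\le\varepsilon,$$

*then (1)–(2) has a unique global solution. For every $t\ge0$ the signal has exactly one critical point $m(t)$, which is its maximum. For some $x_\infty=O(\varepsilon)$,*

$$|m(t)-x_\infty|+\|f(t)-f_\infty^{x_\infty}\|_{1,\beta}\le Ce^{-\gamma t}\|f_0-f_\infty\|_{1,\beta}.$$

**Theorem B (arbitrary degradation).** *Consider the two-velocity model with any $\alpha\ge0$ and $\chi\in(0,1)$, and let $0<\gamma<\gamma_*$. There are $\varepsilon,C>0$ such that, if $|f_0-f_\infty|\le\varepsilon f_\infty$ a.e., then there is a unique global solution. Its signal has exactly one critical point $m(t)$ for every $t\ge0$, and for some $x_\infty=O(\varepsilon)$,*

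$$|m(t)-x_\infty|+|f(t)-f_\infty^{x_\infty}|_*\le Ce^{-\gamma t}|f_0-f_\infty|_* .\tag{4}$$

*Moreover, whenever the right side is finite,*

$$|f(t)-f_\infty^{m(t)}|_{H^1}\le Ce^{-\gamma t}|f_0-f_\infty^{m(0)}|_{H^1}.\tag{5}$$

*Both estimates fail for $\gamma>\gamma_*$.*

**Theorem C (large data).** *Consider the two-velocity model with $\alpha=0$. For every $f_0$ with finite first moment there is a unique global solution, and $f(t)\to f_\infty^{x_\infty}$ in $L^1$, where*

$$x_\infty=\iint(x+v)f_0\,dx\,d\mu .$$

*If $|f_0|_2<\infty$, then $|f(t)-f_\infty^{x_\infty}|_2\le C(f_0,\gamma)e^{-\gamma t}$ for every $\gamma<\gamma_*$.*

Theorem A covers, for example, the uniform distribution on $[-1,1]$. We do not treat general $\mu$ with large $\alpha$, and $\alpha_0$ is not explicit.

The pointwise hypothesis in Theorem B has a reason: when $a>\chi/2$, smallness in $H^1$ does not imply (H1), even at $t=0$. To see this, move a fraction $e^{-cy}$ of the mass into a fixed bump centred at $y$, with $\chi/2<c<\min(a,\chi)$. As $y\to\infty$ the perturbation tends to $0$ in $H^1$. Near $y$, however, its field dominates that of $f_\infty$ and creates a second peak.

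**Method.** As in [CH, CFH], we use the fact that the nonlinearity acts only through the peak $m(t)$. We stay in a fixed frame and derive a scalar Volterra equation for $m$, so we need not compare $\dot m$ with the cell speeds. The main step is to locate the zeros of its characteristic function. For general $\mu$ we do this by bounding the phases of analogues of Chandrasekhar's $H$-functions [Ch].

Theorem C uses a different observation: the primitive of $f$ solves a Jin–Xin relaxation system [JX]. The monotonicity of such systems and the $L^1$ stability of their waves go back to [N, MN].

## 2. The linear equation

Put $K_\pm=1\pm\chi$, $s_0=\operatorname{sgn}x$, $K=K_{s_0}$ and $L=L_{s_0}$. Then

$$L_s=L+(s-s_0)B,\qquad Bg=\chi\big(\langle g\operatorname{sgn}v\rangle-g\operatorname{sgn}v\big),\qquad\langle Bg\rangle=0 .$$

For measurable $|s|\le1$, let $U_s(t,t')$ be the propagator of (1). It is the transition kernel of a particle that tumbles at rate $K_s$ and then draws a new velocity from $\mu$. We write $(g,u)=\iint gu\,dx\,d\mu$ and call $(g,1)$ the mass of $g$.

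**Lemma 1.** *There is $\beta\in(0,K_-)$ such that for each $\ell\ge1$ there are $C$ and $\gamma_0\in(0,1)$ with the following property. If $s=s_0$ for $|x|>\ell$, then every function or measure $g$ of zero mass satisfies*

$$\|U_s(t,t')g\|_{1,\beta}\le Ce^{-\gamma_0(t-t')}\|g\|_{1,\beta}.$$

*Proof.* As in [EY], we use Harris' theorem, in the following form [HM]. Suppose a Markov kernel satisfies $\mathcal P\mathcal V\le\vartheta\mathcal V+C_0$ with $\vartheta<1$. Suppose also that it dominates a fixed nonzero positive measure on $\{\mathcal V\le R_0\}$, where $R_0>2C_0/(1-\vartheta)$. Then it strictly contracts zero-mass measures in total variation with a weight $1+c_0\mathcal V$. Both $c_0>0$ and the contraction factor depend only on these data.

Set $\mathcal V=e^{\beta|x|}(1+\beta s_0v/K)$ for $|x|\ge\ell$, and interpolate linearly in $x$ in between. For $x>\ell$,

$$L_s^*\mathcal V=v\partial_x\mathcal V+K(\langle\mathcal V\rangle-\mathcal V)=\beta e^{\beta x}\big(K\langle v/K\rangle+\beta v^2/K\big).$$

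Here $\langle v/K\rangle=\frac12\langle|v|\rangle(K_+^{-1}-K_-^{-1})<0$. The region $x<-\ell$ is symmetric. So for small $\beta$, the function $\mathcal V$ is comparable to $e^{\beta|x|}$ and $L_s^*\mathcal V\le-c\mathcal V+C$. This gives the drift condition over any time $T$, and we may take $R_0=3C/c$.

For the lower bound, start from $|x|\le R$ and choose $v_*>0$ with $\mu([v_*,1])>0$. Consider paths with exactly three tumbles, at times $t_1\in(0,1)$, $t_2\in(t_1,t_3)$ and $t_3\in(T-1,T)$. Let the new velocities be $v_1\ge v_*$, $v_2\le-v_*$ and an arbitrary $v_3$. These paths have density at least $K_-^3e^{-K_+T}$.

The endpoint is affine in $t_2$ with slope at most $2$, and it covers $[-1,1]$ if $v_*(T-2)\ge R+3$. Hence the kernel over time $T$ dominates $c\,1_{[-1,1]}dx\,d\mu$. All constants are uniform in $s$, so the contractions can be composed. ∎

From now on $\gamma_0$ is the rate for $\ell=1$. By Lemma 1, $L$ has a unique stationary probability density $f_\infty$ with $\|f_\infty\|_{1,\beta}<\infty$. Uniqueness gives $f_\infty(-x,-v)=f_\infty(x,v)$. We write $\rho_\infty$ and $E_\infty$ for its spatial density and its field.

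Define

$$\omega(\delta)=\langle\min(1,\delta/|v|)\rangle .$$

Then $\omega(\delta)\ge\delta$ for $\delta\le1$, and $\omega(\delta)\to0$ as $\delta\to0$.

**Lemma 2.** *Let $g$ be a bounded solution of $\partial_tg=Lg+q$ on $[0,T]$, with $|q|\le M1_{|x|\le\delta}$. Then, with $C$ independent of $T$,*

$$\|\langle|g|\rangle\|_\infty\le C\Big(\|g(0)\|_\infty+M\omega(\delta)+\sup_{t\le T}\|g(t)\|_1\Big).$$

*Proof.* Let $I=\langle K|g|\rangle$. Integrating along characteristics gives

$$I\le C\big(\|g(0)\|_\infty+M\omega(\delta)\big)+\mathcal KI,\qquad \mathcal K=\int\mathcal K_v\,d\mu(v),$$

where

$$\mathcal K_vI(t,x)=K(x,v)\int_0^te^{-\int_0^\tau K(x-v\tau',v)d\tau'}I(t-\tau,x-v\tau)\,d\tau .$$

Iterate $n$ times, and split $\mathcal K^n$ according to whether $v_1=\dots=v_n$.

Since $\mathcal K_vK(\cdot,v)\le K(\cdot,v)$, the operator $\mathcal K_v^n$ has norm at most $K_+/K_-$ on $L^\infty$. Every atom of $\mu$ has mass at most $\frac12$. So the part with equal velocities has norm at most $2^{1-n}K_+/K_-$. Fix $n$ so that this is at most $\frac14$.

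The other part is dominated by convolution in $(t,x)$ with the image of $K_+^ne^{-K_-\sum\tau_i}d\tau\,d\mu^{\otimes n}$ under the map $(\sum\tau_i,\sum v_i\tau_i)$. When the $v_i$ are not all equal, this map has rank two in $\tau$. So the image has an integrable density. Write it as a bounded compactly supported function plus a function of $L^1$ norm at most $\frac14$. Altogether

$$\|\mathcal K^nI\|_\infty\le\tfrac12\|I\|_\infty+C\sup_t\|g(t)\|_1 ,$$

and the first term can be absorbed. ∎

Along characteristics, every solution $f\ge0$ of (1) satisfies

$$\|f\|_\infty\le\|f(0)\|_\infty+(K_+/K_-)\|\rho\|_\infty .\tag{6}$$

Apply Lemma 2 and (6) with $q=0$ to a bounded compactly supported initial density, and let $t\to\infty$. This shows that $f_\infty$ is bounded. Hence $v\partial_xf_\infty$ is bounded, and

$$\langle|f_\infty(x,\cdot)-f_\infty(y,\cdot)|\rangle\le C\omega(|x-y|).\tag{7}$$

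In particular $\rho_\infty$ is continuous. Finally, for $w>0$,

$$b(w):=f_\infty(0,\pm w)=\int_0^\infty e^{-K_-t}\langle Kf_\infty\rangle(wt)\,dt>0 .$$

## 3. The characteristic function

Let $u(t)=e^{tL^*}\phi$. Thus $u(t,x,v)$ is the expected value of $\phi$ at time $t$ for the particle started from $(x,v)$. It is odd under $(x,v)\mapsto(-x,-v)$. Since $(f_\infty,\phi)=0$, Lemma 1 gives

$$|u(t,x,v)|\le Ce^{-\gamma_0t+\beta|x|}.\tag{8}$$

For $t>0$ and $v\ne0$, **the function $u(t,\cdot,v)$ is continuous at $x=0$**. To see this, expand $u$ in the number of tumbles. Almost every polygonal path from $0$ has finitely many zeros, and is nonzero at its tumbling times and at time $t$. For such a path, the weight $(\prod K)e^{-\int K}$ and the final value of $\phi$ are continuous under small translations. Dominated convergence gives the claim.

Define

$$k(t)=-2\langle (Bf_\infty)(0,\cdot)\,u(t,0,\cdot)\rangle=4\chi\int_{w>0}b(w)u(t,0,w)\,d\mu(w),$$

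$$d=-E_\infty'(0)=\rho_\infty(0)-a\int_0^\infty e^{-ax}\rho_\infty\,dx,\qquad D(z)=d-\hat k(z).$$

A hat denotes the Laplace transform in time. Put $\Lambda_\pm=z+K_\pm$.

**Lemma 3.** *Let $\operatorname{Re}z\ge0$. Suppose that $|G|\le Cf_\infty$ and*

$$(z+K)G+v\partial_xG=\langle KG\rangle\qquad(x>0),\tag{9}$$

$$\Lambda_+G(0,w)-\Lambda_-G(0,-w)=2\chi b(w)\qquad(w>0).\tag{10}$$

*Then, with $\Delta=\langle f_\infty-G\rangle$,*

$$D(z)=\Delta(0)-a\int_0^\infty e^{-ax}\Delta(x)\,dx .$$

*In particular, taking $z=0$ and $G=f_\infty$ gives $D(0)=0$.*

*Proof.* We have $(z+K)\hat u-v\partial_x\hat u=K\langle\hat u\rangle+\phi$. On $x>0$ the rate $K$ does not depend on $x$. So for $x>0$ and $h\ge0$,

$$\partial_x\langle vG(x+h)\hat u(x)\rangle=-\phi(x)\langle G(x+h)\rangle .$$

By (8) we may integrate over $x>0$, which gives

$$\langle vG(h)\hat u(0)\rangle=\tfrac12\int_0^\infty e^{-ax}\langle G(x+h)\rangle\,dx .$$

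Differentiate at $h=0^+$. By (9), (10) and the oddness of $\hat u(0,\cdot)$, the left side gives $-\frac12\hat k(z)$. The right side gives $\frac12\big(a\int_0^\infty e^{-ax}\langle G\rangle\,dx-\langle G(0)\rangle\big)$. ∎

For $\gamma>0$, our stability condition is:

**$(\mathrm S_\gamma)$** *In the half-plane $\operatorname{Re}z\ge-\gamma$, the only zero of $D$ is a simple zero at $z=0$.*

**Proposition 4.** *In the two-velocity model, $(\mathrm S_\gamma)$ holds for all $a\ge0$ and $0<\gamma<\gamma_*$.*

*Proof.* Let $\kappa=\frac\chi2+\sqrt{(z+\gamma_*)(z+1-\gamma_*)}$, so that $\kappa^2-\chi\kappa=z^2+z$. For real $z>0$ we have $\kappa>\chi$, and

$$G=\frac{\chi^2}{2\kappa}\Big(1+\frac{vz}\kappa\Big)e^{-\kappa x}$$

satisfies the hypotheses of Lemma 3. Therefore

$$D(z)=\frac{\chi^2}2\Big(\frac1{a+\chi}-\frac1{a+\kappa(z)}\Big).$$

This continues analytically to $\operatorname{Re}z>-\gamma_*$, where $\operatorname{Re}\kappa>0$. A zero requires $\kappa=\chi$, hence $z^2+z=0$, hence $z=0$. It is simple because $\kappa'(0)=1/\chi$. ∎

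## 4. The stability condition for arbitrary velocities

**Proposition 5.** *For every $\mu$ and $\chi$ there are $\gamma\in(0,\gamma_0)$ and $a_0>0$ such that $(\mathrm S_\gamma)$ holds for $0\le a\le a_0$.*

Let $\nu$ be the law of $|v|$. Statements about speeds $w,w'>0$ are meant $\nu$-almost everywhere. Let $Q=\{\operatorname{Re}z\ge0,\ \operatorname{Im}z\ge0\}$.

### 4.1 The half-line problem

We solve (9) with incoming data $G(0,w)=\psi(w)$ by summing over the number of tumbles. For $z=0$ and $\psi=b$, this series is the minimal nonnegative solution, so it is at most $f_\infty$. By comparison, whenever $\operatorname{Re}z\ge0$ and $|\psi|\le Cb$, the series converges absolutely and $|G|\le Cf_\infty$.

The kernel of a run between two tumbles is

$$P(\pm y)=\frac{K_\pm}2\int\frac{e^{-\Lambda_\pm y/w}}w\,d\nu(w)\qquad(y>0).$$

The outgoing values are $G(0,-w)=\int\mathcal R_z(w,w')\psi(w')\,d\nu(w')$, where $\mathcal R_z=\frac{K_+}{2w}\mathcal E_z$ and

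$$\mathcal E_z(w,w')=\sum_{n\ge0}\int_{(0,\infty)^{n+1}}e^{-\Lambda_+x_0/w'}\prod_{i=1}^nP(x_i-x_{i-1})\;e^{-\Lambda_-x_n/w}\,dx_0\cdots dx_n .$$

For $z=0$ and $\psi=b$, the flux $\langle v(f_\infty-G)\rangle$ is constant and integrable on $x>0$, so it vanishes. The function $f_\infty-G\ge0$ has zero incoming values, so its outgoing values vanish too. Thus

$$\Pi(w,dw')=\mathcal R_0(w,w')\frac{b(w')}{b(w)}\,d\nu(w')\quad\text{is a Markov kernel.}\tag{11}$$

Let $X_z(w)$ be the series defining $\mathcal E_z$, but with $x_0$ fixed at $0$ instead of integrated. Let $Y_z(w')$ be the series with $x_n$ fixed at $0$. In both, the term $n=0$ equals $1$.

Split each path at its lowest point and integrate over the height of that point. This gives the classical Wiener–Hopf factorization

$$\mathcal E_z(w,w')=\frac{X_z(w)Y_z(w')}{\Lambda_+/w'+\Lambda_-/w}.\tag{12}$$

We have $X_0,Y_0\ge1$, so (11) shows that both are finite. Also $|X_z|\le X_0$ and $|Y_z|\le Y_0$.

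Insert the definition of $P$ in the first run of $X_z$ and in the last run of $Y_z$, and use (12). This gives

$$X_z=1+X_z\,\mathcal A_zY_z,\qquad Y_z=1+Y_z\,\mathcal B_zX_z,\tag{13}$$

where

$$\mathcal A_zY(w)=\frac{K_+}2\int\frac{w\,Y(w')\,d\nu(w')}{\Lambda_+w+\Lambda_-w'},\qquad \mathcal B_zX(w')=\frac{K_-}2\int\frac{w'X(w)\,d\nu(w)}{\Lambda_+w+\Lambda_-w'} .$$

**Lemma 6.** *For $z\in Q$, both $X_0/X_z$ and $Y_0/Y_z$ lie in $1+Q$.*

*Proof.* Starting from $X_z^0=Y_z^0=0$, define

$$X_z^{n+1}=(1-\mathcal A_zY_z^n)^{-1},\qquad Y_z^{n+1}=(1-\mathcal B_zX_z^n)^{-1}.$$

By induction, $|X_z^n|\le X_0^n\le X_0$, and likewise for $Y$.

At $z=0$ the iterates increase to a nonnegative solution of (13). Equations (13) hold order by order in the number of factors $P$. By induction on the order, every nonnegative solution dominates all partial sums of $(X_0,Y_0)$. So the limit is $(X_0,Y_0)$.

For general $z$ we have

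$$X_z-X_z^{n+1}=X_zX_z^{n+1}\mathcal A_z(Y_z-Y_z^n),$$

and the analogous identity for $Y$. By induction, $|X_z-X_z^n|\le X_0-X_0^n$ and $|Y_z-Y_z^n|\le Y_0-Y_0^n$. Hence the iterates converge to $(X_z,Y_z)$.

It remains to prove the claim for the iterates with $n\ge1$. It holds for $X_z^1=Y_z^1=1$. Suppose $1/Y_z^n\in Q$. Then $(\Lambda_+w+\Lambda_-w')/Y_z^n$ is a product of two elements of $Q$, so it lies in the closed upper half-plane. Therefore $\operatorname{Im}(1-\mathcal A_zY_z^n)\ge0$. Also

$$\operatorname{Re}(1-\mathcal A_zY_z^n)\ge1-\mathcal A_0Y_0=1/X_0 .$$

So $X_0/X_z^{n+1}\in1+Q$. The argument for $Y$ is the same. ∎

### 4.2 The boundary condition

For $z\in Q$ put

$$\zeta=\frac{K_+}{z+K_+},\qquad r=\frac{\Lambda_-}{\Lambda_+},\qquad \Phi(V)=\zeta(1-r+rV).$$

Let

$$\Theta=\{\theta_1\theta_2\theta_3:\ 1/\theta_i\in1+Q\}.$$

Set $\bar K=(K_+w+K_-w')/(w+w')$, so that $\bar K\le K_+$. By (12),

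$$\frac{\mathcal R_z}{\mathcal R_0}=\frac{\bar K}{z+\bar K}\,\frac{X_z}{X_0}\,\frac{Y_z}{Y_0}=:\zeta\,\theta(w,w').$$

Then $\theta(w,w')\in\Theta$. This follows from Lemma 6 and from

$$\zeta\,\frac{z+\bar K}{\bar K}=1+\Big(\frac{K_+}{\bar K}-1\Big)(1-\zeta)\in1+Q .$$

Write $G(0,-w)=b(w)V(w)$. Condition (10) says that $\psi=b\,(1-r+rV)$. So (9)–(10) is solved as soon as

$$V(w)=\int\theta(w,w')\,\Phi(V(w'))\,\Pi(w,dw').\tag{14}$$

Since $|\theta|\le1$ and $|\zeta r|<1$, the right side is a contraction on $L^\infty(\nu)$. So (14) has a unique bounded solution. For $a=0$, Lemma 3 gives

$$D(z)=\frac{z+1}{z+K_+}\,\Omega(z),\qquad \Omega(z)=\int b\,(1-V)\,d\nu .\tag{15}$$

The next lemma keeps averages of $V$ away from $1$. Write $\lambda(V)=\operatorname{Re}V+\operatorname{Im}V$.

**Lemma 7.** *Let $z=i\tau K_+$ with $\tau>0$. There is $\varrho>0$ such that every map $V\mapsto\theta\Phi(V)$, $\theta\in\Theta$, preserves the disc $|V|\le\varrho$, and one of the following holds:*

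1. *$\varrho<1$;*
2. *$\lambda(\theta\Phi(V))<1$ whenever $\theta\in\Theta$, $|V|\le\varrho$ and $\lambda(V)\le1$.*

*Proof.* Let $p=K_-/K_+$ and $\xi=\sqrt{p^2+\tau^2}>p$. Then $\zeta=1/(1+i\tau)$ and $\Phi(V)=c_0+c_1V$, where

$$c_0=(1-p)\zeta^2,\qquad c_1=(p+i\tau)\zeta^2 .$$

The disc of radius $\varrho=|c_0|/(1-|c_1|)$ is preserved. A direct computation gives

$$|c_0|+|c_1|-1=\frac{(\xi-p)(1-p-\xi)}{1+\tau^2}.\tag{16}$$

If $\xi>1-p$, then $\varrho<1$ and we are done.

Assume now that $\xi\le1-p$. Then $p<\frac12$ and $\tau<1$. The inequality $p^2\le(1-\xi)^2$ gives $|c_1|\le\frac12$. Moreover,

$$\varrho=\frac{1-p}{1-p^2+\xi^2-\xi}\le\frac{1-p}{3/4-p^2}\le\frac43 .$$

Let $|V|\le\varrho$ and $\lambda(V)\le1$, and write $\Phi=\Phi(V)$.

*Claim 1: $\operatorname{Im}\Phi\le\frac12$.* By (16) and $\xi-p\le\tau$, we have $\varrho-1\le2\tau|c_0|$. Also $\operatorname{Im}c_0=-\frac{2\tau}{1+\tau^2}|c_0|\le-\tau|c_0|$. Hence $\operatorname{Im}\Phi\le\varrho/2-\tau|c_0|\le\frac12$.

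*Claim 2: $\lambda(\Phi)<1$.* We have the identity

$$1-\Phi=p(1-V)+(1-p)(1-\zeta^2)(1-\eta V),\qquad \eta=\frac{1-2p-ip\tau}{(1-p)(2+i\tau)} .$$

Here $|\eta|\le\frac12$. So $|\eta V|\le\frac23<1/\sqrt2$, which gives $|\arg(1-\eta V)|<\pi/4$. Also $\arg(1-\zeta^2)\in(0,\pi/2)$. The second summand therefore has argument in $(-\pi/4,3\pi/4)$, where $\lambda>0$. The first summand has $\lambda\ge0$. This proves the claim.

Each factor of $\theta\in\Theta$ has argument $-\varphi_i\in(-\pi/2,0]$ and modulus at most $\cos\varphi_i$. By concavity of $\log\cos$,

$$\theta=|\theta|e^{-i\varphi},\qquad 0\le\varphi<3\pi/2,\qquad|\theta|\le\cos^3(\varphi/3).$$

There are three cases.

* If $\varphi\le\pi/4$, the two claims give
$$\lambda(e^{-i\varphi}\Phi)=(\cos\varphi-\sin\varphi)\lambda(\Phi)+2\sin\varphi\operatorname{Im}\Phi<1.$$
Multiplying by $|\theta|\le1$ preserves this bound.
* If $\pi/4\le\varphi\le3\pi/4$, then $\lambda(\theta c_0)\le0$, because $\arg c_0\in(-\pi/2,0)$. Hence $\lambda(\theta\Phi)\le\sqrt2\,|c_1|\varrho\le2\sqrt2/3<1$.
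* If $\varphi\ge3\pi/4$, then $|\theta|\le2^{-3/2}$. Hence $\lambda(\theta\Phi)\le\sqrt2\,|\theta|\varrho\le\frac23$. ∎

### 4.3 Proof of Proposition 5

First let $a=0$. By (15), $\Omega$ extends analytically to $\operatorname{Re}z>-\gamma_0$, is real on the real axis, and vanishes at $0$. We examine it in three regions.

*On the imaginary axis.* Let $z=i\tau K_+$ with $\tau>0$, and solve (14) by iteration from $V=0$. In case 1 of Lemma 7 we get $|V|\le\varrho<1$, so $\operatorname{Re}\Omega>0$. In case 2 the iterates stay in the closed convex set $\{|V|\le\varrho,\ \lambda(V)\le1\}$. Applying (14) once more to the limit gives $\lambda(V)<1$, so $\lambda(\Omega)>0$. In both cases $\Omega(z)\notin(-\infty,0]$. By conjugation the same holds for $\tau<0$.

*Near the origin.* For real $z>0$, the iterates stay in $[0,\zeta]$. Hence $\Omega(z)\ge\rho_\infty(0)\,z/(z+K_+)$, and so $\Omega'(0)>0$.

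*At infinity.* By the Riemann–Lebesgue lemma, $\Omega(z)\to d=\rho_\infty(0)>0$ as $|z|\to\infty$ in $\operatorname{Re}z\ge-\gamma_0/2$.

Thus, for all small $\epsilon$, $\Omega$ avoids $(-\infty,0]$ on the boundary of $\{\operatorname{Re}z>0,\ \epsilon<|z|<1/\epsilon\}$. By the argument principle it has no zero inside. It has only finitely many zeros in $\operatorname{Re}z\ge-\gamma_0/2$. So $(\mathrm S_\gamma)$ holds for some $\gamma\in(0,\gamma_0/2)$.

Now display the dependence on $a$. We have $|\phi_a-\phi_0|\le Cae^{\beta|x|}$, so Lemma 1 gives $|D_a-D_0|\le Ca$ on $\operatorname{Re}z\ge-\gamma$. On the line $\operatorname{Re}z=-\gamma$ and near infinity, $|D_0|$ is bounded below. By Rouché's theorem, $D_a$ has exactly one zero in the half-plane for small $a$, counted with multiplicity. By Lemma 3 this zero is $z=0$. ∎

## 5. Sharp linear decay for two velocities

**Lemma 8.** *Consider the two-velocity model and let $0<\gamma<\gamma_*$. There are $\delta_\gamma\in(0,1)$ and $C$ with the following property. Let $s=s_0$ for $|x|>\delta_\gamma$, and let $\partial_tg=L_sg+q$, where $g(0)$ and each $q(t)$ have zero mass. Assume that*

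$$\int_0^1|q(n+\tau,x+v\tau,v)|\,d\tau\le Ae^{-\gamma n-\chi|x|}\qquad(n=0,1,\dots).\tag{17}$$

*Then*

$$|g(t)|_2\le Ce^{-\gamma t}(|g(0)|_2+A),\qquad |g(t)|_*\le Ce^{-\gamma t}(|g(0)|_*+A).$$

*Proof.* Fix $\gamma<\gamma'<\gamma''<\gamma_*$.

*The case $s=s_0$, $q=0$.* Let $W=\int_{-\infty}^x\langle g\rangle=-\int_x^\infty\langle g\rangle$. Young's convolution inequality gives $|W|_2\le C|g|_2$. We have $g=W_x-vW_t$ and

$$W_{tt}+W_t+\mathcal HW=0,\qquad \mathcal H=-\partial_x^2-\chi s_0\partial_x .\tag{18}$$

The operator $\mathcal H$ is self-adjoint on $L^2(e^{\chi|x|}dx)$. With $\Psi=e^{\chi|x|/2}W$, its quadratic form is

$$|W_x|_2^2=\int\Big(\Psi_x^2+\frac{\chi^2}4\Psi^2\Big)dx+\chi\Psi(0)^2\ge\frac{\chi^2}4|W|_2^2 .\tag{19}$$

The function $\tilde W=e^{\gamma''t}W$ solves

$$\tilde W_{tt}+(1-2\gamma'')\tilde W_t+\big(\mathcal H-\gamma''(1-\gamma'')\big)\tilde W=0 .$$

Here $1-2\gamma''>0$ and $\gamma''(1-\gamma'')<\chi^2/4$. So the energy of this wave equation is nonincreasing, and by (19) it is equivalent to $e^{2\gamma''t}|g|_2^2$. Thus $|g(t)|_2\le Ce^{-\gamma''t}|g(0)|_2$.

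*The case $q=0$.* Let $s=s_0$ for $|x|>\delta$. Expand $U_s$ in the number of reversals of direction. In each term with a reversal, use the starting point as an integration variable in place of the first reversal time. For $0\le t\le T$ this gives

$$|U_s(t_0+t,t_0)g|(x,v)\le e^{-\frac12\int K_s}|g(x-vt,v)|+C_T\int_{|y-x|\le T}\langle|g|\rangle\,dy,\tag{20}$$

where $K_s$ is integrated along the characteristic.

It follows that $\int_0^T\|1_{|x|\le\delta}U_s(t_0+t,t_0)g\|_2^2\,dt\le C_T\delta|g|_2^2$. By Duhamel's formula,

$$|U_s(t_0+T,t_0)g-e^{TL}g|_2\le C_T\sqrt\delta\,|g|_2 .$$

Choose $T$ large and then $\delta$ small. Iterating gives decay of $|g|_2$ at rate $\gamma'$.

Along a characteristic we have $\frac\chi2\frac{d|x|}{dt}-\frac12K=-\frac12$. So (20) also gives

$$|U_s(t_0+1,t_0)g|_\infty\le e^{-1/2+2\delta}|g|_\infty+C|g|_2 .$$

Since $\gamma'<\frac12$, the norm $|g|_*$ decays at rate $\gamma'$ if $\delta$ is small.

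*The source.* For $n\le t\le n+1$, the function $\int_n^tU_s(t,\tau)q(\tau)\,d\tau$ has zero mass. By (17) and (20) it is bounded by $CAe^{-\gamma n-\chi|x|}$. Propagate these pieces at rate $\gamma'$ and sum over $n$. ∎

In the two-velocity model, if $\partial_tg=Lg$, then $h=g/f_\infty$ solves

$$(\partial_t+v\partial_x)h(v)=\tfrac12(1-\chi vs_0)\big(h(-v)-h(v)\big).\tag{21}$$

Replacing $v$ by $-v$ turns (21) into the adjoint equation. Hence $f_\infty(x)\,u(t,x,-v)=e^{tL}(\phi f_\infty)(x,v)$, and Lemma 8 improves (8) to

$$|u(t,x,v)|\le C_\gamma e^{-\gamma t+\chi|x|/2}\qquad(\gamma<\gamma_*).\tag{22}$$

This holds for a.e. $x$, and at $x=0$ by continuity.

## 6. Proofs of Theorems A and B

We treat the two theorems together, with the following notation.

* **Case A.** Let $N(g)=\|g\|_\infty+\|g\|_{1,\beta}$ and $[g]=\|g\|_{1,\beta}$. Take $\gamma$ from Proposition 5, $\gamma_1=\gamma_0$, and $a\le\min(a_0,\beta)$ small.
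* **Case B.** Let $N(g)=\|g/f_\infty\|_\infty$ and $[g]=|g|_2$. Take $\gamma<\gamma_1<\gamma_*$.

In both cases $(\mathrm S_\gamma)$ holds, $d>0$, and $[g]+\|g\|_\infty+\|g\|_{1,\beta}\le CN(g)$. By (8), (22) and Lemma 8,

$$|u(t,x,v)|\le Ce^{-\gamma_1t}\ \ (|x|\le1),\qquad |(g,u(t))|\le Ce^{-\gamma_1t}[g]\ \ (g\text{ of zero mass}).\tag{23}$$

Put $g_0=f_0-f_\infty$, so that $N(g_0)\le\varepsilon$. We will choose a small $\delta>0$, and then $\varepsilon\le\delta$.

### Step 1. Densities near $\rho_\infty$ give a single peak

We show that there are $\eta_0,\ell>0$ such that $N(\rho-\rho_\infty)\le\eta_0$ implies

$$\partial_xE\le-d/2\ \text{ on }[-\ell,\ell],\qquad xE(x)<0\ \text{ for }|x|\ge\ell .\tag{24}$$

The function $E_\infty'$ is continuous, and $\|\partial_x(E-E_\infty)\|_\infty\le2\|\rho-\rho_\infty\|_\infty$ by (3). This gives the first inequality for small $\ell$ and $\eta_0$. For the second, it suffices to show that, on $|x|\ge\ell$,

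$$xE_\infty<0\qquad\text{and}\qquad |E-E_\infty|\le CN(\rho-\rho_\infty)\,|E_\infty| .$$

In Case A, the evenness of $\rho_\infty$ gives, for $x>0$,

$$-e^{ax}E_\infty(x)=\int_0^x\cosh(ay)\rho_\infty\,dy-\sinh(ax)\int_x^\infty e^{-a(y-x)}\rho_\infty\,dy .$$

We have $\int_x^\infty\rho_\infty\le Ce^{-\beta x}$ and $\sinh(ax)\le\frac a\beta\sinh(\beta x)$. So the right side is at least $(c-Ca)\min(x,1)$, and we take $a\le c/(2C)$. On the other hand, $|E-E_\infty|\le e^{-a|x|}\|\rho-\rho_\infty\|_{1,\beta}$.

In Case B with $a>0$, the function $S_\infty=\frac1{2a}e^{-a|\cdot|}*\rho_\infty$ is even, and it is log-concave as a convolution of log-concave functions. Also $S_\infty''(0)=-d<0$. Hence $-E_\infty/S_\infty$ is positive and nondecreasing on $x>0$. On the other hand, $|E-E_\infty|\le aN(\rho-\rho_\infty)S_\infty$. For $a=0$, the argument of Case A applies.

This proves (24), and shows that $f_\infty$ is a steady state of (1)–(2). Under (24), $E$ has a unique zero $m$. The zeros of two such fields satisfy

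$$|m-\tilde m|\le\tfrac2d\|E-\tilde E\|_\infty\le\tfrac1d\|\rho-\tilde\rho\|_1 .\tag{25}$$

### Step 2. A uniform bound

Let $f$ solve (1) on $[0,T]$, for any $s$ that equals $s_0$ on $|x|>\delta$. We claim that for small $\delta$, uniformly in $T$,

$$N(f(t))\le C,\qquad N\big(\langle|f(t)-f_\infty|\rangle\big)\le C\omega(\delta).\tag{26}$$

Let $M$ be the supremum of $f$ on $[0,T]$, which is finite. The difference $g=f-f_\infty$ solves $\partial_tg=Lg+q$ with $q=(s-s_0)Bf$. This source has zero mass, and $|q|\le4M1_{|x|\le\delta}$. Lemmas 1 and 2 give

$$\|g(t)\|_{1,\beta}\le C(\varepsilon+M\delta),\qquad\|\langle|g|\rangle\|_\infty\le C(\varepsilon+M\omega(\delta)).$$

By (6), $M\le C+CM\omega(\delta)$. So $M\le C$ for small $\delta$, and (26) follows in Case A.

In Case B these bounds give $|g|\le C\omega(\delta)f_\infty$ on $|x|\le1$. On $|x|>\delta$ the ratio $g/f_\infty$ solves the cooperative system (21), which has the constants as solutions. The maximum principle extends the bound to all $x$.

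### Step 3. Decay of the peak

Suppose that $f$ solves (1)–(2) on $[0,T]$ with

$$s=\operatorname{sgn}(x-m(t)),\qquad E(t,m(t))=0,\qquad|m(t)|\le\delta .\tag{27}$$

We claim that for small $\delta$, uniformly in $T$,

$$|m(t)|\le C[g_0],\qquad|m(t)-m(T)|\le Ce^{-\gamma t}[g_0]\qquad(0\le t\le T).\tag{28}$$

Below, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $T$ and $f_0$.

Extend the solution by $f=f_\infty$ and $m=0$ for $t<0$. Put

$$c=m(T),\qquad n=m-c,\qquad\tilde f(t,x)=f(t,x+c),\qquad\mathcal M=\sup_{-\infty<t\le T}e^{\gamma t}|n(t)|<\infty .$$

The function $\tilde f$ jumps by $g_0(\cdot+c)$ at $t=0$. By Lemma 1 we may start Duhamel's formula at $t=-\infty$. For $t\ge0$ this gives

$$\tilde f(t)-f_\infty=e^{tL}g_0(\cdot+c)+\int_0^\infty e^{\tau L}q(t-\tau)\,d\tau,\qquad q=\big(\operatorname{sgn}(x-n)-s_0\big)B\tilde f .\tag{29}$$

Pair (29) with $\phi$. By (3), (7) and (26), the left side gives

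$$E(t,c)=E(t,c)-E(t,m(t))=(d+o(1))\,n(t).$$

On the right side,

$$(q(t-\tau),u(\tau))=-2\int_0^{n(t-\tau)}\big\langle B\tilde f(t-\tau,x)\,u(\tau,x)\big\rangle\,dx .$$

For $|x|\le2\delta$ we have $\langle|\tilde f(t,x)-f_\infty(0)|\rangle=o(1)$, by (7) and (26). Therefore

$$\big|(q(t-\tau),u(\tau))-k(\tau)n(t-\tau)\big|\le|n(t-\tau)|\big(o(1)e^{-\gamma_1\tau}+C\varpi_\delta(\tau)\big),$$

where

$$\varpi_\delta(\tau)=\Big\langle\operatorname*{ess\,sup}_{|x|\le2\delta}|u(\tau,x,\cdot)-u(\tau,0,\cdot)|\Big\rangle .$$

The continuity of $u$ at $x=0$, the bound (23) and dominated convergence give $\int_0^\infty e^{\gamma\tau}\varpi_\delta\,d\tau=o(1)$. Consequently, on $[0,T]$,

$$d\,n(t)=\int_0^\infty k(\tau)n(t-\tau)\,d\tau+\mathcal F(t),$$

$$|\mathcal F(t)|\le\Gamma e^{-\gamma t},\qquad\Gamma=C[g_0]+o(1)\mathcal M .$$

Since $D(0)=0$, we have $\int_0^\infty k=d$, and the constant $c$ cancels:

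$$d\,m(t)=\int_0^tk(t-\tau)m(\tau)\,d\tau+\mathcal F(t).\tag{30}$$

We now use the Paley–Wiener theorem [GLS, Ch. 2]. It states that if $d\neq0$, $e^{\gamma t}k_1\in L^1(0,\infty)$ and $d+\hat k_1\ne0$ on $\operatorname{Re}z\ge-\gamma$, then $1/(d+\hat k_1)=1/d+\hat k_2$ with $e^{\gamma t}k_2\in L^1$.

Apply it to $k_1(t)=-k(t)+\int_t^\infty k$. Then $d+\hat k_1=D(z)(z+1)/z$, which has no zero by $(\mathrm S_\gamma)$ and $\gamma<1$. So the solution of (30) is

$$m(t)=y(t)+\int_0^ty,\qquad y=\mathcal F/d+k_2*\mathcal F,\qquad|y(t)|\le C\Gamma e^{-\gamma t}.$$

Hence $|m(t)|\le C\Gamma$ and $|m(t)-m(T)|\le C\Gamma e^{-\gamma t}$ on $[0,T]$. For $t<0$ we have $|n(t)|=|m(T)|\le C\Gamma$. Thus

$$\mathcal M\le C\Gamma\le C[g_0]+o(1)\mathcal M .$$

For small $\delta$ the last term is absorbed, and (28) follows.

### Step 4. Existence, uniqueness and continuation

Fix $\delta\le\ell$ so small that Steps 2 and 3 apply and the second bound in (26) is at most $\eta_0/2$. In Case B also require $\delta\le\delta_\gamma/2$. Then fix $\varepsilon$ so small that (25) gives $|m(0)|\le\delta/2$ and (28) gives $|m(t)|\le\delta/2$.

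Suppose that there is a unique solution on $[0,T]$ and that it satisfies (27). This is true for $T=0$. By Step 3, $|m(T)|\le\delta/2$.

Continue (1) to $[T,T+h]$, $h\le1$, with an arbitrary measurable $|s|\le1$. The operators $B$ and $U_s$ are bounded for the norm $N$ over bounded times. So Duhamel's formula gives

$$N\big(f(t)-e^{(t-T)L}f(T)\big)\le Ch .$$

Step 2 applies to the continuation $e^{(t-T)L}f(T)$. Hence, for a small $h$ independent of $T$ and $s$, we have $N(\rho(t)-\rho_\infty)\le\eta_0$ on $[T,T+h]$. By Step 1, $E(t,\cdot)$ has a unique zero $\tilde m(t)$. By (3) and (25) it is uniformly Lipschitz in $t$, so $|\tilde m|\le\delta$ if $h$ is small.

The solutions of (1)–(2) on $[T,T+h]$ therefore correspond exactly to the fixed points of the map $m\mapsto\tilde m$ on $C([T,T+h];[-\delta,\delta])$, defined by taking $s=\operatorname{sgn}(x-m(t))$. For two curves $m^1,m^2$,

$$\|f^1(t)-f^2(t)\|_1\le\int_T^t\|(s^1-s^2)Bf^2\|_1\,d\tau\le Ch\sup|m^1-m^2| .$$

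By (25), the map is a contraction for small $h$. By induction there is a unique global solution, and it satisfies (24) and (27) at all times.

### Step 5. Convergence of the density

By (28), $m(t)$ has a limit $x_\infty$, and

$$|x_\infty|\le C[g_0],\qquad|m(t)-x_\infty|\le Ce^{-\gamma t}[g_0].$$

In Case A, use (29) with $c=x_\infty$. Since $\|q(t)\|_{1,\beta}\le C|m(t)-x_\infty|$, Lemma 1 gives the stated estimate. **This proves Theorem A.**

In Case B, translate so that the limit centre is $0$. Then $g=f-f_\infty$ solves

$$\partial_tg=L_sg+(s-s_0)Bf_\infty,\tag{31}$$

with $|g(0)|_*\le C|g_0|_*$. The source is bounded and supported in $|x|\le Ce^{-\gamma t}[g_0]$. So (17) holds with $A=C[g_0]$, and Lemma 8 gives (4).

### Step 6. The $H^1$ estimate

Translate instead so that $m(0)=0$. This changes $\varepsilon$ and the norms only by bounded factors. Let $h=f-f_\infty^{m(t)}$. By (3), (25) and (4),

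$$|\dot m(t)|\le C\|j(t)\|_\infty\le C|h(t)|_*\le Ce^{-\gamma t}|h(0)|_* .$$

For small $\varepsilon$ this gives $|\dot m|\le\frac12$.

We have $\partial_th=L_sh+\dot m\,\partial_xf_\infty^m$. For $0<\eta<1$, let $\nabla_\eta g=(g(\cdot+\eta)-g)/\eta$. Then

$$\partial_t\nabla_\eta h=L_s\nabla_\eta h+q_\eta,\qquad q_\eta=(\nabla_\eta s)\,Bh(\cdot+\eta)+\dot m\,\nabla_\eta\partial_xf_\infty^m .$$

Both $\nabla_\eta h$ and $q_\eta$ have zero mass, and

$$|q_\eta|\le Ce^{-\gamma t}|h(0)|_*\big(\eta^{-1}1_{|x-m(t)|\le\eta}+e^{-\chi|x|}\big).$$

A characteristic spends time at most $4\eta$ in the strip $|x-m(t)|\le\eta$. So (17) holds with $A=C|h(0)|_*\le C|h(0)|_{H^1}$, uniformly in $\eta$. Apply Lemma 8 and let $\eta\to0$. This gives (5).

### Step 7. Optimality of the exponent

Take $f_0=f_\infty+W_0'$, where $W_0\in C_c^\infty$ is small, odd and nonzero. By uniqueness, $f$ is invariant under $(x,v)\mapsto(-x,-v)$. So $m\equiv0$, and $f-f_\infty$ evolves by (18).

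The function $\Psi=e^{\chi|x|/2}W$ is odd and solves

$$\Psi_{tt}+\Psi_t=\Psi_{xx}-\tfrac{\chi^2}4\Psi,\qquad \Psi_t(0)=0 .$$

For small frequencies $\xi$, the Fourier multiplier of this problem is at least $e^{-\gamma(\xi)t}$, where

$$\gamma(\xi)=\tfrac12\big(1-\sqrt{1-\chi^2-4\xi^2}\big)\longrightarrow\gamma_*\qquad(\xi\to0).$$

The Fourier transform of $\Psi(0)$ is entire and nonzero, so it does not vanish on any interval. By Plancherel's theorem and (19), $e^{\gamma t}|f(t)-f_\infty|_2\to\infty$ for every $\gamma>\gamma_*$. **This proves Theorem B.** ∎

## 7. Proof of Theorem C

In the two-velocity model,

$$L_sg=-v\partial_xg+\langle g\rangle-g-\chi vs\langle g\rangle .$$

Let $F=\int_{-\infty}^xf$ and $R=\langle F\rangle$. For $\alpha=0$ we have $E=\frac12-R$. Since $\rho=0$ a.e. on $\{R=\frac12\}$, it follows that $s\rho=\partial_x|R-\frac12|$. Integrating (1) in $x$ gives the Jin–Xin system

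$$(\partial_t+v\partial_x+1)F=M_v(R),\qquad M_v(R)=R+\chi v\min(R,1-R).\tag{32}$$

**Existence and uniqueness.** The functions $M_{\pm1}$ are nondecreasing and $2$-Lipschitz. So (32) has a unique global solution, bounded on finite time intervals, given by Picard iteration from $0$. This proves uniqueness for (1)–(2).

Let $\bar f$ solve $(\partial_t+v\partial_x+1)\bar f=2\langle\bar f\rangle$ with $\bar f(0)=f_0$. By induction, each Picard iterate satisfies $0\le\partial_xF\le\bar f$, and hence so does the limit. Differentiating (32) in $x$ shows that $f=\partial_xF$ solves (1)–(2).

**The centre.** Let $J=\int j\,dx$ and $\bar x=\int x\rho\,dx$. Since $\int s\rho\,dx=0$, we have $J'=-J$. Also $\bar x'=J$. So $\bar x+J$ is constant and equal to $x_\infty$.

Translate so that $x_\infty=0$, and let $R_\infty=\int_{-\infty}^xf_\infty$. Then $\int(R-R_\infty)\,dx=-\bar x=J$.

**A linear equation for the primitive.** Define

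$$\bar s=\frac{|R-\frac12|-|R_\infty-\frac12|}{R-R_\infty}\in[-1,1],$$

with $\bar s=s_0$ where $R=R_\infty$. Let $\ell(t)=\max\{|x|:R(t,x)=\frac12\}$. Then $s=\bar s=s_0$ for $|x|>\ell(t)$.

By (32), $F-R_\infty$ solves the linear equation (1) with coefficient $\bar s$. Put

$$Z=F-R_\infty-J\,(vR_\infty+f_\infty).$$

We have $F(t,+\infty,v)=1+vJ$, and $f_0$ has a finite first moment. So $Z(0)\in L^1$, and $Z(0)$ has zero mass. A direct computation gives

$$\partial_tZ=L_{\bar s}Z+J(t)(\bar s-s_0)Bf_\infty .\tag{33}$$

The source has zero mass and is bounded by $Ce^{-t-\chi|x|}$.

**Convergence.** The propagator $U_{\bar s}$ is a contraction on $L^1$. So $\|Z(t)\|_1$ is bounded, and hence so is $\|R(t)-R_\infty\|_1$. Since $R$ is nondecreasing in $x$,

$$\|R(t)-R_\infty\|_1\ge\int_0^{\ell(t)}\big(R_\infty-\tfrac12\big)\,dx\ge c\min\big(\ell(t),\ell(t)^2\big).\tag{34}$$

Thus $\ell(t)$ is bounded, and Lemma 1 applies to both $U_s$ and $U_{\bar s}$. By density and $L^1$ contraction, both propagators send every zero-mass $L^1$ function to $0$ as $t\to\infty$.

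Duhamel's formula for (33) now gives $\|Z(t)\|_1\to0$. By (34), $\ell(t)\to0$. The difference $g=f-f_\infty$ solves (31), whose source satisfies $\|(s-s_0)Bf_\infty\|_{1,\beta}\le C\ell(t)\to0$. Hence $\|g(t)\|_1\to0$.

**The rate.** Suppose $|f_0|_2<\infty$, and let $0<\gamma<\gamma_*$. The Young and Cauchy–Schwarz inequalities give $|Z(0)|_*<\infty$. By (20), $|Z(t)|_*$ and $|g(t)|_2$ stay bounded on finite time intervals.

After some time $t_0$ we have $\ell(t)\le\delta_\gamma$. From then on Lemma 8 applies to (33), and gives

$$\|R(t)-R_\infty\|_\infty\le Ce^{-\gamma t}.$$

Evaluating this at the points where $R=\frac12$ gives $\ell(t)\le Ce^{-\gamma t}$. The source in (31) therefore satisfies (17). A second application of Lemma 8 gives $|g(t)|_2\le Ce^{-\gamma t}$. ∎
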